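\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}
\newtheorem{prob}{Problem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\mf}{\mathfrak}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[Locally product foliations]{Foliations on projective spaces which are locally products}
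\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a holomorphic foliation on $\p^n$ depends, near every point, on at most $\tau$ variables, and $n>\tau(\tau+1)/2$, then it is the pull-back by a rational map of a foliation on a variety of dimension less than $\tau$. The degree, the codimension and the local models are arbitrary. This follows from a theorem about one compact submanifold along which the foliation is a product. That theorem holds for submanifolds of any positive dimension when the linear parts of the vector fields tangent to the normal type form a reductive Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Basic definitions and results}

By the work of Cerveau and Lins Neto \cite{CL}, Calvo-Andrade \cite{Ca} and Brunella \cite{Br}, a Kupka component forces a codimension one foliation on $\p^n$, $n\ge3$, to have a rational first integral. Lins Neto \cite{LN} showed that the Kupka condition is automatic for a component of the singular set along which the foliation is a local product with one dimensional normal type (an l.t.p.\ component). Rosas \cite{Ro} proved that it is automatic in every codimension. For Kupka components of foliations of higher codimension see \cite{CCF}.

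These results suggest a general principle: on $\p^n$, a local product structure should come from a global fibration. Our purpose is to prove such a principle for normal types of any dimension and with any singular set. In this generality the leaves need not be algebraic, and the correct conclusion is that the foliation is a pull-back. Conclusions of this kind were obtained in \cite{CLE} and \cite{CSL} for special conical singularities, under a complete intersection hypothesis.

Let $\fa$ be a foliation on $\p^n$ of codimension $c$, $0<c<n$, and $T_\fa\subset T_{\p^n}$ its saturated tangent sheaf. We write $\fa(p)\subset T_p\p^n$ for the space of values at $p$ of the local sections of $T_\fa$. The \emph{dimensional type} of $\fa$ at $p$ is $\tau(p)=n-\dim\fa(p)$. By the flow box theorem, this is the least integer for which the germ $\fa_p$ is the pull-back of a germ of foliation by a submersion $(\p^n,p)\to(\C^{\tau(p)},0)$. At a regular point $\tau(p)=c$, and at a Kupka point $\tau(p)=c+1$.

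We say that $\fa$ is \emph{a pull-back from dimension $k$} if $\fa=\phi^*\fa_T$, where $\phi\colon\p^n\dashrightarrow T$ is a dominant rational map to a projective variety with $\dim T\le k$, and $\fa_T$ is a foliation on $T$, possibly by points.

\begin{thm}\label{t:1}
Let $\fa$ be a foliation on $\p^n$ whose dimensional type is at most $\tau$ at every point. If $n>\tau(\tau+1)/2$, then $\fa$ is a pull-back from dimension $\tau-1$.
\end{thm}

We deduce theorem \ref{t:1} from a statement in which the product structure is required only along one submanifold.

\begin{definition}
A \emph{compact orbit} of $\fa$ is a compact connected submanifold $\Ga\subset\p^n$ such that $\fa(p)=T_p\Ga$ for all $p\in\Ga$.
\end{definition}

\begin{rem}\label{r:charts}
Let $d$ and $m$ be the dimension and the codimension of $\Ga$. There is a germ of foliation $\G$ on $(\C^m,0)$, the \emph{normal type}, and a covering of $\Ga$ by charts $(y_i,x_i)\colon U_i\to\C^d\times\C^m$, such that $\Ga\cap U_i=(x_i=0)$ and $\fa|_{U_i}=x_i^*\G$. All vector fields tangent to $\G$ vanish at $0$. The l.t.p.\ components of \cite{LN} are the compact orbits with $d\ge1$ and $\dim\G=1$.
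\end{rem}

\begin{definition}
Let $\mf l\subset\mf{gl}(m,\C)$ be the Lie algebra of linear parts of the vector fields tangent to $\G$. The ideal $\mf n=[\mf l,\operatorname{rad}\mf l]$ consists of nilpotent matrices. Set $m_i=\dim(\mf n^i\C^m/\mf n^{i+1}\C^m)$, $i\ge0$, and
\[
\nu(\G)=\sum_{i<j}m_im_j .
\]
Thus $\nu(\G)\le m(m-1)/2$ always, and $\nu(\G)=0$ exactly when $\mf l$ is a reductive Lie algebra, for instance when it is abelian.
\end{definition}

\begin{ex}\label{ex:1}
Let $P_1,\dots,P_m$ be transverse homogeneous polynomials of the same degree on $\C^{n+1}$, $3\le m<n$. Let $\fa_0$ be a foliation by curves of degree at least two on $\p^{m-1}$. Then $(P_1=\dots=P_m=0)$ is a compact orbit of $[P_1:\dots:P_m]^*\fa_0$. The normal type is the cone over $\fa_0$. Its singularity is not isolated, $\mf l=\C$ and $\nu=0$. Taking the $P_j$ linear and $\fa_0$ without algebraic leaves, we see that $\tau-1$ cannot be lowered in theorem \ref{t:1}.
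\end{ex}

\begin{ex}
The $j$-invariant defines a codimension one foliation on the space $\p^4$ of binary quartics. The rational normal quartic is a compact orbit: it is an orbit of $SL(2,\C)$ and the singular locus of an invariant hypersurface, its secant variety. So compact orbits need not be complete intersections.
\end{ex}

\begin{thm}\label{t:2}
Let $\fa$ be a foliation on $\p^n$ with a compact orbit $\Ga$ of codimension $m$ and normal type $\G$. Assume that $\dim\Ga>\nu(\G)$. Then:
\begin{itemize}
\item[(a)] in suitable holomorphic coordinates, $\G$ is tangent to a vector field $\sum w_kx_k\,\partial/\partial x_k$ whose weights $w_k$ are positive integers;
\item[(b)] $\fa$ is a pull-back from dimension $m-1$.
\end{itemize}
\end{thm}

Here are some consequences. The first one concerns every foliation which is not a pull-back.

\begin{Cor}\label{c:1}
If $\fa$ is not a pull-back from dimension $n-1$, then there is a point $p$ with $\tau(p)\ge(\sqrt{8n+1}-1)/2$.
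\end{Cor}

\begin{Cor}\label{c:2}
Let $\Ga$ be a compact orbit of codimension $m$ and positive dimension of a foliation $\fa$ of codimension $c$.
\begin{itemize}
\item[(a)] If $m=c+1$, then $\Ga$ is a Kupka component and the leaves of $\fa$ are algebraic.
\item[(b)] If $m=c+2$ and $\dim\Ga>\nu(\G)$, then either the leaves of $\fa$ are algebraic, or $\fa$ is the pull-back of a foliation by curves.
\end{itemize}
\end{Cor}

Part (a), the case of one dimensional normal type, contains the main theorems of \cite{LN} and \cite{Ro}. The next statement is a case of the conjecture that a codimension one foliation is transversely projective or a pull-back from a surface (see \cite{CLLPT}).

\begin{Cor}\label{c:3}
A codimension one foliation on $\p^n$, $n\ge7$, whose dimensional type is everywhere at most three, is a pull-back from dimension two.
\end{Cor}

We do not know whether the inequalities in theorems \ref{t:1} and \ref{t:2} are necessary. In the proof of theorem \ref{t:2} the inequality is used only once, in section \ref{ss:weights}.

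\begin{prob}
Does theorem \ref{t:1} hold for all $n>\tau$?
\end{prob}

Theorem \ref{t:2} is proved in section \ref{s:2}. Section \ref{ss:idea} introduces the objects involved and reduces the theorem to six lemmas, which are proved in the subsections that follow. Theorem \ref{t:1} and the corollaries are proved in section \ref{s:3}.

\section{Proof of theorem \ref{t:2}}\label{s:2}

\subsection{Preliminaries and idea of the proof}\label{ss:idea}

The proof in \cite{LN} starts from a separatrix of the normal type, which we do not have at our disposal. We use instead the positivity of the normal bundle $N_\Ga$ to find a contracting vector field tangent to $\G$. This field singles out a divisor over $\Ga$ transverse to $\fa$. The divisor is fibered by bundles of homogeneous spaces over $\Ga$, on which its normal bundle is positive in a weak sense. An algebraicity criterion then gives the fibration. It has to be applied twice, because at first these bundles are tangent only to a larger foliation $\fa'$.

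Let $\mf m$ be the maximal ideal of $\widehat\Oc=\widehat\Oc_{\C^m,0}$ and $\mf g=\widehat\Oc\otimes T_\G$ the Lie algebra of formal vector fields tangent to $\G$. The formal diffeomorphisms of $(\C^m,0)$ preserving $\mf g$ form a pro-algebraic group $A$. Both $\mf g$ and $\mf m\mf g$ are closed ideals of $\Lie A$, and $G'=\exp(\mf m\mf g)$ is a normal pro-unipotent subgroup of $A$. Set $\mf a=\Lie A/\mf g$.

\begin{rem}\label{r:glue}
Given $p\in\Ga\cap U_i\cap U_j$ and a transversal $\Sigma$ to $\Ga$ at $p$, we have the gluing map $f_{ij}=x_i\circ(x_j|_\Sigma)^{-1}\in A$. The coordinate fields $\partial/\partial y_j$ are tangent to $\fa$. Hence, when $p$ varies and $\Sigma=(y_j=y_j(p))$, the form $df_{ij}\,f_{ij}^{-1}$ takes values in $\mf g$. For the same reason, when $p$ is fixed and $\Sigma$ varies in a family $(y_j=y_j(p)+s\,\sigma(x_j))$ with $\sigma(0)=0$, it takes values in $\mf m\mf g$. So the class of $f_{ij}$ in $A/G'$ does not depend on $\Sigma$, and these classes form a holomorphic cocycle on $\Ga$.
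\end{rem}

In each chart, an element of $\mf a$ defines a formal section of $N_\fa=T_{\p^n}/T_\fa$ along $\Ga\cap U_i$.

\begin{lemma}\label{l:sym}
The space $\mf a$ has finite dimension. The charts can be chosen so that the $f_{ij}$ act trivially on $\mf a$, and then each element of $\mf a$ is induced by a rational section of $N_\fa$.
\end{lemma}

We fix such charts. Let $G$ be the kernel of the action of $A$ on $\mf a$. It contains $G'$ and the $f_{ij}$. The Lie algebra $\mf z=\Lie G/\mf g$ is the center of $\mf a$. So $\mf z$ consists of commuting rational transverse symmetries of $\fa$. Together with $\fa$ they generate a foliation $\fa'\supset\fa$ on $\p^n$, possibly of codimension zero.

Let $\bar G$ be the quotient of $G$ by $G'$ and by the elements with trivial $k$-jet. We take $k$ so large that $\mf z$ is a quotient of $\Lie\bar G$, and we increase it when needed. The cocycle defines a principal $\bar G$-bundle on $\Ga$, which is algebraic because $\Ga$ is projective. Let $P$ be a connected component of its total space. It is a principal bundle over a finite \'etale cover $\Ga'$ of $\Ga$, with group the identity component $H$ of $\bar G$. By remark \ref{r:glue}, for each $\chi\in\mf z^*$ the local expressions
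\begin{equation}\label{eq:theta}
\vartheta_\chi=\chi(dg\,g^{-1}),\qquad (y,g)\in(\Ga\cap U_i)\times\bar G,
\end{equation}
glue to a closed $H$-invariant $1$-form on $P$. It is algebraic, since invariant forms are sections of a vector bundle on $\Ga'$.

Write the identity component of $G$ as $G^0=K\ltimes U$, with $K$ reductive and $U$ pro-unipotent. We also regard $K$ as a Levi subgroup of $H$, so $P$ induces a principal $K$-bundle. A \emph{curve in $\Ga'$} will mean the normalization $C$ of an irreducible complete curve, and $\deg C$ is the degree of $\Oc_{\p^n}(1)$ on it. We recall the following consequence of \cite{Be} and \cite{RR}. There is a rational cocharacter $\zeta$ of $K$, unique up to conjugation, such that for every $K$-module $W$ the Harder--Narasimhan slopes of the associated bundle $W_C$ are the weights of $\zeta$ on $W$ multiplied by $\deg C$. We call $\zeta$ the \emph{type} of $C$. It does not change if $C$ is replaced by a finite cover. We view $\zeta$ also as an element of $\Lie K$, that is, as a formally linearizable vector field.

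\begin{lemma}\label{l:weights}
There is a rational cocharacter $\zeta$ of $K$ such that:
\begin{itemize}
\item[(a)] the union of the curves of type $\zeta$ is Zariski dense in $\Ga'$;
\item[(b)] $\zeta\in\mf g$;
\item[(c)] the weights of $\zeta$ on $\C^m=T_0\C^m$ are positive.
\end{itemize}
\end{lemma}

The weighted blow-up defined by $\zeta$ need not be preserved by the gluing maps. The next lemma provides a substitute.

\begin{lemma}\label{l:div}
There is a $G$-invariant ideal $\mf b\subset\widehat\Oc$ of finite colength with the following property. Let $S\to(\C^m,0)$ be its blow-up and $E_0$ the reduced exceptional fiber. There are an irreducible $G^0$-invariant Zariski open set $\Om\subset E_0$ and an irreducible component $Z$ of the fixed locus of $\zeta$ in $\Om$ such that:
\begin{itemize}
\item[(a)] along $\Om$, the space $S$ is smooth, $E_0$ is a smooth divisor, and the pull-back of $\G$ is regular and transverse to $E_0$;
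\item[(b)] $G^0Z$ is dense in $\Om$;
\item[(c)] for $e\in Z$, the weights of $\zeta$ on $T_eS$ are nonnegative, and its weight on $T_eS/T_eE_0$ is positive.
\end{itemize}
\end{lemma}

The ideals $x_i^*\mf b$ and $x_j^*\mf b$ agree on every transversal. Since $\mf b$ has finite colength, they glue to an ideal sheaf on $\p^n$ with cosupport $\Ga$. Let $X\to\p^n$ be its blow-up. Over $U_i$ it is the product $(\Ga\cap U_i)\times S$. We keep the names $\fa$ and $\fa'$ for the foliations induced on $X$.

The group $G'$ acts trivially on $E_0$, on its conormal sheaf and on $\mf b\Oc_S|_{E_0}$. So, for $k$ large, $G$ acts on these objects through $\bar G$, and the exceptional set $E$ of $X$ is the associated bundle with fiber $E_0$. In particular there is a morphism
\[
P\times\Om\to E,\qquad(p,e)\mapsto p\cdot e .
\]
Its image is open in a prime divisor $D\subset X$. Along this image $X$ and $D$ are smooth, and $\fa$ is regular and transverse to $D$.

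Let $X^\circ\subset X$ be the open set where $X$ is smooth, $\fa$ is regular, and the elements of $\mf z$ are regular sections of $N_\fa$ spanning a subbundle. On $X^\circ$ the foliation $\fa'$ is regular. Moreover $P\cdot\Om\subset X^\circ$. Indeed, the fields of $\Lie G$ lift to $S$, and the rank of $\mf z$ is constant along the leaves of $\fa$. As these leaves are transverse to $D$, the rank is maximal along $\Om$, after removing from $\Om$ a proper closed $G^0$-invariant subset.

The following algebraicity criterion is independent of the preceding constructions. Unlike the criteria of \cite{Ha}, \cite{Bo} and \cite{BM}, it asks for positivity in only one normal direction. The other directions may be trivial, and the leaves themselves may be transcendental.

\begin{lemma}\label{l:alg}
Let $\E$ be a foliation on a projective variety $X$, $D\subset X$ a prime divisor and $\Hc$ an ample line bundle. Let $\D^\circ$ be an irreducible quasi-projective variety with an \'etale map $\iota\colon\D^\circ\to D$ and a dominant morphism $q\colon\D^\circ\to B$. Assume that:
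\begin{itemize}
\item[(i)] along $\iota(\D^\circ)$, both $X$ and $D$ are smooth, and $\E$ is regular and transverse to $D$;
\item[(ii)] the general fiber $M$ of $q$ is irreducible and tangent to $\iota^*\E$;
\item[(iii)] for the general fiber $M$ there is $r>0$ such that no positive power of $\iota^*(\Hc\otimes N_D^{-r})$ has a nonzero regular section on $M$.
\end{itemize}
Then there is a dominant rational map $\phi\colon X\dashrightarrow T$, with irreducible general fibers tangent to $\E$, such that $\phi\circ\iota=\psi\circ q$ for a dominant rational map $\psi\colon B\dashrightarrow T$.
\end{lemma}

A pair $(P_1,H_1)$ will be called \emph{admissible} if $H_1\subset H$ is a closed connected subgroup containing $[H,H]$, and $P_1\subset P$ is a closed irreducible subvariety which is a principal $H_1$-bundle over a finite \'etale cover $\Ga_1$ of $\Ga'$.

\begin{lemma}\label{l:apply}
Let $(P_1,H_1)$ be admissible, and let $\E$ be $\fa$ or $\fa'$. Suppose that $P_1\cdot e$ is tangent to $\E$ for all $e\in\Om$. Then there are dominant rational maps $\phi\colon X\dashrightarrow T$ and $\psi\colon\Om\dashrightarrow T$ such that the general fibers of $\phi$ are irreducible and tangent to $\E$, and $\phi(p\cdot e)=\psi(e)$ for general $(p,e)\in P_1\times\Om$.
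\end{lemma}

By the definition of $\fa'$, lemma \ref{l:apply} applies to $(P,H)$ and $\E=\fa'$. From this and the vanishing of $H^1(\p^n,\Q)$ we will obtain:

\begin{lemma}\label{l:hodge}
There is an admissible pair $(P_1,H_1)$ such that all the forms $\vartheta_\chi$ restrict to zero on $P_1$.
\end{lemma}

These lemmas imply theorem \ref{t:2}. On the variety $P_1$ of lemma \ref{l:hodge}, the form $dg\,g^{-1}$ takes values in the image of $\mf g$, by \eqref{eq:theta}. Hence $P_1\cdot e$ is tangent to $\fa$. Lemma \ref{l:apply} gives $\phi\colon X\dashrightarrow T$ with irreducible general fibers tangent to $\fa$ and $\dim T\le\dim\Om=m-1$. So $\fa$ descends to $T$, which is (b).

For (a), choose a convergent vector field tangent to $\G$ which agrees with $\zeta$ to a high order. Its eigenvalues are positive rational numbers, so its resonances have bounded degree. Since $\zeta$ is formally linearizable, the Poincar\'e--Dulac theorem linearizes the convergent field. A multiple of it has integer weights.

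\subsection{Proof of lemma \ref{l:sym}}

Contraction with a twisted $c$-form defining $\fa$ embeds $N_\fa$ in a twist of $\Om^{c-1}_{\p^n}$. The latter is a subbundle of a sum of copies of some $\Oc(l)$.

The formal section of $N_\fa$ defined by $a\in\mf a$ in the chart $j$ is a transverse symmetry of $\fa$. So, in the chart $i$, it does not depend on $y_i$, and it is the section defined by $f_{ij}\cdot a$. Thus these sections form a local system $\mathbb A$ on $\Ga$ with fiber $\mf a$. Filter $\mathbb A$ by the order of vanishing along $\Ga$ of the corresponding sections of $\bigoplus\Oc(l)$. The $s$-th graded piece is a local system of finite rank. By the product structure, its associated holomorphic bundle is a subbundle of
\[
\bigoplus S^sN_\Ga^*(l)\subset\bigoplus\Oc_\Ga(l-s).
\]
Flat bundles have degree zero on curves, and $\dim\Ga\ge1$. So this graded piece vanishes for $s>l$, and $\dim\mf a<\infty$.

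A formal section of $\Oc(l)$ along $\Ga$ is a homogeneous formal function along the cone over $\Ga$ in $\C^{n+1}\setminus\{0\}$. Its partial derivatives of order $s$ restrict to sections of $\Oc_\Ga(l-s)$. This gives homomorphisms $\mathbb A\otimes\Oc_\Ga\to\Oc_\Ga(l-s)$, which must vanish for all large $s$. Therefore the Taylor series in question are polynomials, homogeneous of degree $l$. So each local section of $\mathbb A$ is induced by a global section of $\bigoplus\Oc(l)$. This section lies in $N_\fa$ near a point of $\Ga$, hence is a rational section of $N_\fa$.

In particular $\mathbb A$ has trivial monodromy. Compose each $x_i$ with a product of gluing maps along a chain of charts joining $U_i$ to a fixed chart. The new gluing maps act trivially on $\mf a$. \qed

\subsection{Proof of lemma \ref{l:weights}}\label{ss:weights}

The subspaces $L^i=\mf n^i\C^m$ are $G$-invariant, so they define subbundles $N^i$ of $N=N_\Ga$, which we pull back to $\Ga'$. The bundle $N(-1)$ is globally generated.

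Fix $y\in\Ga'$. Choose global sections $s_1,\dots,s_m$ of $N(-1)$ whose values at $y$ form a basis adapted to the filtration. Let $i(k)$ be the largest $i$ with $s_k(y)\in N^i(-1)$. The conditions $s_k\in N^{i(k)}(-1)$, $1\le k\le m$, are given locally by
\[
\sum_k\operatorname{rank}(N/N^{i(k)})=\nu(\G)<\dim\Ga
\]
equations, and they hold at $y$. So they hold along a complete curve $C$ through $y$. On $C$ each bundle $(N^i/N^{i+1})(-1)$ is generically generated by global sections. Hence
\begin{equation}\label{eq:slope}
\text{every quotient of $(N^i/N^{i+1})|_C$ has slope at least $\deg C$.}
\end{equation}
There are only countably many types. So one type $\zeta$ occurs, for curves satisfying \eqref{eq:slope}, at a Zariski dense set of points $y$. This proves (a).

Let $\chi\in\mf z^*$. The space $H^1(H,\C)$ is spanned by the characters of $K$, and the class of $\vartheta_\chi$ on a fiber of $P\to\Ga'$ is $\chi|_{\Lie K}$. Since $\vartheta_\chi$ is a closed form on all of $P$, the transgression of this class vanishes. The transgression is, up to a nonzero constant, the corresponding combination of first Chern classes. Evaluating on $C$ gives $\chi(\zeta)=0$. This proves (b).

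Let $\mf u=\Lie U$. The linear parts of $\mf u\cap\mf g$ form a nilpotent ideal of $\mf l$. As $\zeta$ is semisimple and lies in the ideal $\mf g$,
\[
[\zeta,\mf u]=[\zeta,[\zeta,\mf u]]\subset[\mf g,\mf u\cap\mf g].
\]
So the linear parts of $[\zeta,\mf u]$ lie in $\mf n$, and $U$ commutes with $\zeta$ on $L^i/L^{i+1}$. A unipotent group has nonzero coinvariants in any nonzero module. Hence every weight of $\zeta$ on $L^i/L^{i+1}$ occurs in its module of $U$-coinvariants. This is a $K$-module, and its associated bundle is a quotient of $N^i/N^{i+1}$. By \eqref{eq:slope} its weights are at least $1$, which proves (c). \qed

\subsection{Proof of lemma \ref{l:div}}

We use an equivariant form of Zariski's procedure for extracting a divisorial valuation (see \cite[lemma 2.45]{KM}). Replace $\zeta$ by a multiple with integer weights, and choose formal coordinates in which it is diagonal. Let $v$ be the monomial valuation with these weights.

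We construct successive $G$-equivariant blow-ups $S_0=\operatorname{Spec}\widehat\Oc,S_1,\dots$, with $S_j$ regular at the generic point of the center $Z_j$ of $v$. Given $S_j$, let $Y_j$ be the closure of $GZ_j$, with its reduced structure. Its singular locus is $G$-invariant, so does not contain $Z_j$. If $Y_j$ has codimension $\delta\ge2$, let $S_{j+1}$ be its blow-up. The discrepancy of $v$ is a nonnegative integer, and in passing from $S_j$ to $S_{j+1}$ it drops by $(\delta-1)\,v(I_{Y_j})\ge1$. So the process stops, at a model $S$ on which $Y=\overline{GZ_j}$ is a divisor. This model is the blow-up of a $G$-invariant ideal $\mf b$ of finite colength, namely the direct image of a suitable product of powers of the exceptional ideals.

Having finite colength, $\mf b$ is generated by polynomials in our coordinates. So we may regard $S$ as a blow-up of $\C^m$, with the algebraic action of $\C^*$ given by $\zeta$. The valuation $v$ is the order of vanishing at $t=0$ along a general orbit $t\mapsto\zeta(t)x$. Hence $Z_j$ is the closure of the set of limits of general orbits. At a general point $e\in Z_j$, both $S$ and $E_0$ are smooth and $E_0=Y$ locally, because the locus of $Y$ where this fails is closed, proper and $G$-invariant.

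The set of points attracted by $Z_j$ is dense in $S$. So the weights on $T_eS$ are nonnegative, and $Z_j$ is a component of the fixed locus. The zero weight space is $T_eZ_j\subset T_eE_0$. So the weight on $T_eS/T_eE_0$ is positive.

The singular locus of the pull-back of $\G$ is $G$-invariant and has codimension at least two in the smooth locus of $S$. So it does not contain $e$. Suppose that $E_0$ were invariant by this foliation near $e$. It would then have a reduced equation $u$ which is a first integral. Since $\zeta\in\mf g$ we would get $\zeta(u)=0$, contradicting the positivity of the normal weight. So the foliation is generically transverse to $\overline{G^0Z_j}$. Take for $\Om$ the open subset of $\overline{G^0Z_j}$ where (a) holds, and $Z=Z_j\cap\Om$. \qed

\subsection{Proof of lemma \ref{l:alg}}

A vector bundle on a smooth compact curve will be called \emph{negative} if all its nonzero subsheaves have negative degree. We begin with a statement about neighborhoods of curves. The obstruction classes in its proof are modeled on those of Ueda \cite{Ue}, and the final count of sections is the one used in \cite{Ha} and \cite{Bo}.

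\begin{lemma}\label{l:formal}
Let $\La$ be a germ of complex manifold along a smooth compact curve $C$. Suppose that $N^*_{C/\La}$ has a trivial subbundle $\mathcal W$ with negative quotient. Then there is a smooth formal submanifold $\La_0\supset C$ of the completion of $\La$ along $C$ such that:
\begin{itemize}
\item[(a)] its conormal bundle, restricted to $C$, is a trivial subbundle of $\mathcal W$;
\item[(b)] $h^0(\La_0,\Hc^N)=O(N^{\dim\La_0})$ for every line bundle $\Hc$ on $\La$.
\end{itemize}
\end{lemma}

We consider sheaves of graded $\Oc_C$-algebras $\B=\bigoplus\B_k$ which are locally polynomial algebras on generators of positive weight. The \emph{height} $h(s)$ of a nonzero meromorphic section of $\B_k$ is minus the degree of the line subbundle which it spans. We say that $\B$ is \emph{uniformly negative} if there is $\epsilon>0$ such that $h(s)\ge\epsilon k$ for all $k$ and $s$.

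\begin{claim}\label{cl:height}
Let $\B$ be uniformly negative. Let $\A=\B[y]$ be obtained by adjoining a variable of weight $j$ with transitions $y'=y+\beta$, where the cocycle $\beta$ has nonzero class in $H^1(C,\B_j)$. Then $\A$ is uniformly negative.
\end{claim}

\emph{Proof.} The meromorphic sections of $\A$ form a graded polynomial ring over $\C(C)$. By Gauss's lemma $h(s_1s_2)=h(s_1)+h(s_2)$. So it is enough to bound the heights of the irreducible homogeneous elements which involve $y$.

Let $s_1,s_2$ be two such elements, not proportional, with weights $k_1,k_2$ and degrees $a_1,a_2\ge1$ in $y$. Their resultant with respect to $y$ is unchanged by translations of $y$. It is a nonzero meromorphic section of $\B$, of height at most $a_2h(s_1)+a_1h(s_2)$. Since $k_i\ge ja_i$, its weight is
\[
a_2k_1+a_1k_2-ja_1a_2\ \ge\ \tfrac12(a_2k_1+a_1k_2).
\]
Therefore $h(s_i)\ge\epsilon k_i/2$ for at least one $i$. Up to proportionality, then, at most one irreducible element $s$ fails this inequality, and it remains to see that $h(s)>0$.

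The operator $\partial_y$ is globally defined and does not increase heights. Suppose that $h(s)\le0$, and let $a$ be the degree of $s$ in $y$. Then $\partial_y^as$ lies in $\B$ and has height at most $0$, so it has weight $0$. Hence $\partial_y^{a-1}s$ spans a line subbundle of $\A_j$ of nonnegative degree, with a nonzero map to $\A_j/\B_j=\Oc_C$. This map must be an isomorphism. So the class of $\beta$ vanishes, a contradiction. \qed

\medskip

\emph{Proof of lemma \ref{l:formal}.} Cover $C$ by discs. For each $j\ge2$ we construct coordinates $(t,x,y)$ along these discs, with $C=(x=y=0)$. The coordinate $t$ has weight $0$, the $x_k$ have weights between $1$ and $j-1$, and the $y_l$ have weight $j$. We require that:
\begin{itemize}
\item[(1)] the filtration of functions by weight does not depend on the chart;
\item[(2)] on overlaps $y_l'=y_l+\beta_l(t,x)+(\text{terms of weight}>j)$, with $\beta_l$ homogeneous of weight $j$;
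\item[(3)] in the associated graded algebra, the subalgebra $\B$ generated by the $x_k$ is uniformly negative.
\end{itemize}
For $j=2$, choose the $y_l$ so that their differentials form a global basis of $\mathcal W$, and give weight $1$ to the $x_k$. Then $\B$ is the symmetric algebra of a negative bundle. It is uniformly negative, because $\mu_{\max}(S^k\mathcal V)=k\,\mu_{\max}(\mathcal V)$ for any bundle $\mathcal V$ on $C$.

To pass from $j$ to $j+1$, make a constant linear change of the $y_l$ so that the classes of $\beta_1,\dots,\beta_s$ in $H^1(C,\B_j)$ are independent and the others vanish. For $l>s$, subtract from $y_l$ a polynomial in $x$ of weight $j$, with coefficients depending on $t$, so that $\beta_l=0$. Now count $y_1,\dots,y_s$ among the $x_k$, with weight $j$, and give weight $j+1$ to the remaining $y_l$.

A monomial of old weight greater than $j$ which involves a remaining $y_l$ has new weight greater than $j+1$. So (1) and (2) still hold. The new algebra is $\B[y_1,\dots,y_s]$. By the independence of the classes, $\beta_l$ has nonzero class in $H^1(C,\B[y_1,\dots,y_{l-1}]_j)$ for $l\le s$. So (3) follows from claim \ref{cl:height}.

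For large $j$ the number of the $y_l$ is constant, and so is $\B$. The successive corrections converge formally to functions $y_l^\infty$. The ideal they generate is the intersection over $j$ of the ideals of functions of weight at least $j$ at stage $j$. So it does not depend on the chart, and it defines $\La_0$. The corrections have no linear terms, which gives (a).

The structure sheaf of $\La_0$ has a separated filtration with graded algebra $\B$. Put $\delta=|\deg\Hc|_C|$. By uniform negativity, $\B_k\otimes\Hc^N$ has no nonzero sections if $\epsilon k>N\delta$. For every $k$, its nonzero sections vanish at a given point to order at most $N\delta$. Therefore
\[
h^0(\La_0,\Hc^N)\le(N\delta+1)\sum_{k\le N\delta/\epsilon}\operatorname{rank}\B_k=O(N^{\dim\La_0}).
\]
This proves (b). \qed

\medskip

We now prove lemma \ref{l:alg}. Resolve the singularities of $X$ without changing its smooth locus, and pull back $\Hc$. Take $B$ projective. Choose a smooth projective compactification $\D$ of $\D^\circ$, with boundary divisor $\Theta$, on which $\iota$ and $q$ are morphisms.

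Differentiating a local equation of $D$ gives a homomorphism $\iota^*T_\E\to\iota^*\Oc(D)$. It is surjective on $\D^\circ$, by (i). So its image contains
\[
L=\iota^*\Oc(D)\otimes\Oc(-\kappa\Theta)
\]
for some $\kappa\ge0$. By (ii), $\iota^*\E$ is the pull-back of a foliation on $B$. Fix a general point $b\in B$, and let $B_b$ be the germ of the leaf through $b$. Let $\bar M$ be the fiber of $\D$ over $b$; the map $q$ is a submersion along it.

The bundle $L^{-1}$ is not pseudo-effective on $\bar M$. Otherwise $\iota^*\Hc\otimes L^{-r}$ would be big on $\bar M$, contrary to (iii). By \cite[theorem 2.2]{BDPP}, there are a birational morphism $\mu\colon M'\to\bar M$, with $M'$ smooth and projective, and a general complete intersection curve $C\subset M'$ of very ample divisors, with $\deg L|_C>0$. The bundle $N^*_{C/M'}$ is negative.

We construct a neighborhood $\La$ of $C$ which maps into a leaf of $\E$. Let $z\in C$. Near $\mu(z)$, identify $\D$ with $\bar M\times B$, compatibly with $q$ and by the identity on $\bar M$. This gives a map $\sigma\colon(M',z)\times B_b\to\D$. Choose local sections $\xi_k$ of $T_\E$ and local functions $a_k$ on $\D$ such that $\sum a_k\iota^*\xi_k$ maps to a generator of $L$. Define
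\[
f_z\colon(M',z)\times B_b\times(\C,0)\to X,\qquad
f_z(u,s)=\exp\Big(s\sum a_k(\sigma(u))\,\xi_k\Big)\big(\iota\sigma(u)\big).
\]
Let $C_0\subset C$ be the finite set of points which lie over $\Theta$ or at which $\mu$ is not an isomorphism. At the points of $C\setminus C_0$, the map $f_z$ is a local isomorphism onto a plaque of $\E$. Cover $C$ by finitely many of these charts, with each point of $C_0$ in only one of them, and glue them by the maps $f_z^{-1}\circ f_{z'}$.

We obtain a germ of manifold $\La$ along $C$ and a holomorphic map $f\colon\La\to X$. The hypersurface $(s=0)$ has normal bundle $L$ along $C$. It submerses onto $B_b$, and the central fiber is the germ of $M'$. So we have an exact sequence
\[
0\to L^{-1}|_C\to N^*_{M'/\La}|_C\to\Oc_C^{\,\dim B_b}\to0 .
\]
The global sections of the middle term inject into those of the last term. They span a trivial subbundle $\mathcal W$. The inverse image of a constant complement to it is a complement $\mathcal N$ without sections. A subsheaf of $\mathcal N$ of nonnegative degree meets $L^{-1}|_C$ in zero. It is then a subsheaf of nonnegative degree of a trivial bundle, hence trivial, hence zero. So $\mathcal N$ is negative. Therefore $N^*_{C/\La}/\mathcal W$, an extension of $N^*_{C/M'}$ by $\mathcal N$, is negative.

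Let $\La_0$ be given by lemma \ref{l:formal}, and let $Y_b$ be the Zariski closure of $f(\La_0)$. It is irreducible, and $\dim Y_b\le\dim\La_0$ by part (b) of that lemma. Since $f$ is an immersion at a general point of $C$, equality holds and $Y_b$ is tangent to $\E$. By part (a), $s$ does not vanish on $\La_0$, so $Y_b\not\subset D$.

Also $\La_0$ contains the completion of $M'$. Otherwise, by (a), the lowest order terms on $M'$ of the equations of $\La_0$ would give a nonzero section of some $S^kN^*_{C/M'}$, $k\ge1$. Hence $Y_b\supset\iota(\bar M)$.

The pairs $(b,Y_b)$ with these properties form a countable union of constructible subsets of the product of $B$ with the Chow variety of $X$. One irreducible family of such pairs dominates $B$. The closure of the union of its members is irreducible and strictly contains $D$, so it is $X$.

Let $\phi\colon X\dashrightarrow T$ be a rational map with irreducible general fibers which defines the algebraic part of $\E$, that is, its largest algebraically integrable subfoliation (see \cite[\S2]{LPT}). It contracts the general member of every covering family of subvarieties tangent to $\E$. So it contracts the general $Y_b$. It is defined at the generic point of $D$, and we conclude that $\phi\circ\iota=\psi\circ q$, with $\psi$ dominant. \qed

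\subsection{Proof of lemma \ref{l:apply}}

The subgroup $H_1$ is normal, and $K_1=K\cap H_1$ is a Levi subgroup of it containing $[K,K]$. So $K$ and $K_1$ have the same Weyl group. It follows that $\zeta$ is a rational cocharacter of $K_1$, and that it is the type, for the bundle $P_1$, of a Zariski dense family of curves $C$ in $\Ga_1$. A finite dimensional $H_1$-module $W$ has a filtration by $K_1$-modules. So on these curves
\begin{equation}\label{eq:mumax}
\mu_{\max}(W_C)\le\deg C\cdot(\text{largest weight of $\zeta$ on $W$}).
\end{equation}

The nonzero weight spaces of $\zeta$ in $\Lie H$ lie in $\Lie H_1$. So $H$ is the product of $H_1$ and the connected centralizer of $\zeta$, which preserves $Z$. Hence $H_1Z=HZ$ is dense in $\Om$.

By Rosenlicht's theorem there is a dense $H_1$-invariant open set $\Om_1\subset\Om$ with a geometric quotient $B=\Om_1/H_1$. Put $\D^\circ=P_1\times_{H_1}\Om_1$, with its natural maps $\iota$ to $D$ and $q$ to $B$. Conditions (i) and (ii) of lemma \ref{l:alg} hold. The general fiber of $q$ is $M=P_1\times_{H_1}(H_1e)$, with $e\in Z$.

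To verify (iii), take $\Hc=\mf b\Oc_X\otimes\Oc_{\p^n}(l)$, which is ample for large $l$. Let $w_0$ and $w>0$ be the weights of $\zeta$ on the fibers at $e$ of $\mf b\Oc_S$ and of $N_{E_0}$. Consider the rational $H_1$-module
\[
W=H^0\big(H_1e,\ (\mf b\Oc_S\otimes N_{E_0}^{-r})^a\big),\qquad a\ge1,
\]
filtered by the order of vanishing at $e$. The weights on the cotangent space at $e$ are nonpositive, by lemma \ref{l:div}(c). So all the weights of $W$ are at most $a(w_0-rw)$.

A section of $\iota^*(\Hc\otimes N_D^{-r})^a$ on $M$ is a section on $\Ga_1$ of the bundle associated to a finite dimensional submodule of $W$, twisted by $\Oc(al)$. Choose $r>0$ with $rw>w_0+l$. By \eqref{eq:mumax}, such a section vanishes on all the curves $C$, and so it is zero. Now lemma \ref{l:alg} applies. \qed

\subsection{Proof of lemma \ref{l:hodge}}

Call a $1$-form on $P$ \emph{elementary} if it is equal to $dv+\sum\lambda_k\,du_k/u_k$, where $v$ is a regular function, the $u_k$ are invertible regular functions and $\lambda_k\in\C$.

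\begin{claim}\label{cl:elem}
All the forms $\vartheta_\chi$ are elementary.
\end{claim}

\emph{Proof.} Apply lemma \ref{l:apply} to $(P,H)$ and $\fa'$, obtaining $\phi$ and $\psi$. For general $t\in T$, let $Y_t$ be the closure in $X^\circ$ of the fiber $\phi^{-1}(t)$. It is an irreducible variety, possibly singular, and it lies locally in plaques of $\fa'$. If $e\in\Om$ is general and $\psi(e)=t$, then $p\mapsto p\cdot e$ is a morphism $\rho_e\colon P\to Y_t$.

On the local leaf spaces of $\fa|_{X^\circ}$, the elements of $\mf z$ are commuting vector fields. So the subspace of those which vanish at a point is constant along the leaves of $\fa'|_{X^\circ}$. Denote by $\mf z_t$ its value on the leaf containing $Y_t$. Each $\chi\in\mf z^*$ vanishing on $\mf z_t$ defines a closed holomorphic $1$-form on this leaf: it vanishes on $\fa$ and takes the value $\chi(a)$ on $a\in\mf z$. Let $\theta_\chi\in H^1(Y_t,\C)$ be its class. By \eqref{eq:theta},
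\begin{equation}\label{eq:pull}
\rho_e^*\theta_\chi=[\vartheta_\chi].
\end{equation}

Shrink $T$, and choose a general subvariety $T'\subset\Om$ which $\psi$ maps onto $T$ as a finite \'etale cover. Define
\[
R_t=\sum_{e\in T',\ \psi(e)=t}\rho_e^*\ \colon\ H^1(Y_t,\Q)\to H^1(P,\Q).
\]
This is a morphism of mixed Hodge structures. After shrinking $T$ again, the sources form a local system and $R_t$ is invariant under its monodromy.

Let $\widetilde X\to T$ be a smooth projective model of $\phi$, with fibers $\widetilde Y_t$. For a resolution of any variety, the kernel of the pull-back on $H^1$ has weight zero. So $\operatorname{gr}^W_1H^1(Y_t,\Q)$ embeds in $H^1(\widetilde Y_t,\Q)$, compatibly with the monodromy. The local system $H^1(\widetilde Y_t,\Q)$ is semisimple \cite[4.2.6]{De}. Its invariants come from the first cohomology group of a smooth compactification of $\widetilde X$ \cite[4.1.1]{De}. This group is zero, because $\widetilde X$ is birational to $\p^n$. So the local system has no trivial subquotient, and $R_t$ vanishes on $\operatorname{gr}^W_1$.

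Since $P$ is smooth, $H^1(P,\Q)$ has weights $1$ and $2$. By strictness, the image of $R_t$ is a Hodge substructure of pure type $(1,1)$. A rational class in such a substructure is represented by a logarithmic $1$-form with rational periods. So it is a multiple of the class of $du/u$ for some invertible regular function $u$.

By \eqref{eq:pull}, $[\vartheta_\chi]$ lies in the complex span of the image of $R_t$. So some form $\vartheta_\chi-\sum\lambda_k\,du_k/u_k$ has zero class. By Grothendieck's comparison theorem it is the differential of a regular function.

Thus $\vartheta_\chi$ is elementary whenever $\chi$ vanishes on $\mf z_t$ for some general $t$. These $\chi$ span $\mf z^*$, because an element of $\mf z$ which vanishes at the general point of $X$ is zero. \qed

\medskip

Write the forms $\vartheta_\chi$, for $\chi$ in a basis of $\mf z^*$, as in claim \ref{cl:elem}. The functions $u$ and $v$ which occur define a morphism $\Phi\colon P\to Q=(\C^*)^a\times\C^b$.

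An invertible regular function on a connected algebraic group is a constant times a character. So each $u$ transforms under $H$ by a character. Then each $dv$ is $H$-invariant, and $v$ transforms by an additive character. So $\Phi$ is equivariant for a homomorphism $\gamma\colon H\to Q$. The induced map from the projective variety $\Ga'$ to the affine variety $Q/\gamma(H)$ is constant. Hence a nonempty fiber of $\Phi$ is a reduction of $P$ to $\ker\gamma$, and the $\vartheta_\chi$ vanish on it. Take for $P_1$ a connected component of this fiber, and for $H_1$ the identity component of $\ker\gamma$. \qed

\section{Theorem \ref{t:1} and the corollaries}\label{s:3}

\subsection{Proof of theorem \ref{t:1}}

Call a subvariety invariant if all local sections of $T_\fa$ are tangent to it. Let $\Ga$ be a minimal nonempty closed invariant subvariety of $\p^n$. Its irreducible components, its singular locus and the locus in $\Ga$ where $\dim\fa(p)$ is least are all invariant. So $\Ga$ is smooth and connected, and the spaces $\fa(p)$ define a regular foliation on it. Let $m$ be the codimension of $\Ga$ in $\p^n$, and $q$ the codimension of this foliation in $\Ga$. Then $m+q\le\tau$.

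We claim that $q=0$. The hypothesis gives $n\ge2\tau$, so $n-2m\ge2q$. By the theorem of Barth and Larsen \cite{Ba,La}, the restriction $H^i(\p^n,\Z)\to H^i(\Ga,\Z)$ is an isomorphism for $i\le n-2m$. Suppose that $q\ge1$. Then $\operatorname{Pic}\Ga$ is generated by $\Oc_\Ga(1)$, and $H^0(\Ga,\Om^q_\Ga)=0$. So the normal bundle of the regular foliation has determinant $\Oc_\Ga(l)$ for some $l$. Since $\dim\Ga\ge q+1$, Bott's vanishing theorem \cite{Bt} gives $l=0$. The foliation is then defined by a nonzero holomorphic $q$-form, a contradiction.

So $\Ga$ is a compact orbit, $m\le\tau$, and
\[
\dim\Ga=n-m>\frac{m(m+1)}2-m=\frac{m(m-1)}2\ge\nu(\G).
\]
By theorem \ref{t:2}, $\fa$ is a pull-back from dimension $m-1\le\tau-1$. \qed

\subsection{Proof of the corollaries}

Corollary \ref{c:1} is theorem \ref{t:1} applied to $\tau=\max_p\tau(p)$. Corollary \ref{c:3} is the case $\tau=3$.

In corollary \ref{c:2}(a) the sheaf $T_\G$ is generated by one vector field. So $\dim\mf l\le1$, $\nu(\G)=0$, and theorem \ref{t:2} applies. The field $\sum w_kx_k\,\partial/\partial x_k$ has an isolated zero, so it generates $T_\G$. Its divergence is positive, which is the Kupka condition. In both parts of the corollary, $\fa$ is the pull-back of a foliation of codimension $c$ on a variety of dimension at most $m-1$. That foliation has dimension zero in case (a), and dimension at most one in case (b). \qed

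\begin{thebibliography}{CLLPT}

\bibitem[Ba]{Ba} W. Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970).

\bibitem[Be]{Be} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).

\bibitem[BM]{BM} F. Bogomolov and M. McQuillan, \emph{Rational curves on foliated varieties}, in Foliation Theory in Algebraic Geometry, Springer, 2016.

\bibitem[Bo]{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001).

\bibitem[Bt]{Bt} R. Bott, \emph{Lectures on characteristic classes and foliations}, Lecture Notes in Math. 279, Springer, 1972.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

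\bibitem[Br]{Br} M. Brunella, \emph{Sur les feuilletages de l'espace projectif ayant une composante de Kupka}, Enseign. Math. 55 (2009).

\bibitem[Ca]{Ca} O. Calvo-Andrade, \emph{Foliations with a Kupka component on algebraic manifolds}, Bol. Soc. Brasil. Mat. 30 (1999).

\bibitem[CCF]{CCF} O. Calvo-Andrade, M. Corr\^ea and A. Fern\'andez-P\'erez, \emph{Higher codimensional foliations and Kupka singularities}, arXiv:1408.7020.

\bibitem[CL]{CL} D. Cerveau and A. Lins Neto, \emph{Codimension one foliations in $\mathbb{CP}^n$, $n\ge3$, with Kupka components}, Ast\'erisque 222 (1994).

\bibitem[CLE]{CLE} D. Cerveau, A. Lins Neto and S. J. Edixhoven, \emph{Pull-back components of the space of holomorphic foliations on $\mathbb{CP}(n)$, $n\ge3$}, J. Algebraic Geom. 10 (2001).

\bibitem[CLLPT]{CLLPT} D. Cerveau, A. Lins Neto, F. Loray, J. V. Pereira and F. Touzet, \emph{Complex codimension one singular foliations and Godbillon--Vey sequences}, Mosc. Math. J. 7 (2007).

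\bibitem[CSL]{CSL} W. Costa e Silva and A. Lins Neto, \emph{Pull-back components of the space of foliations of codimension $\ge2$}, arXiv:1607.06744.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[La]{La} M. E. Larsen, \emph{On the topology of complex projective manifolds}, Invent. Math. 19 (1973).

\bibitem[LN]{LN} A. Lins Neto, \emph{Local transversely product singularities}, arXiv:1810.04193.

\bibitem[LPT]{LPT} F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018).

\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).

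\bibitem[Ro]{Ro} R. Rosas, \emph{Transversely product singularities of foliations in projective spaces}, arXiv:2211.09963.

\bibitem[Ue]{Ue} T. Ueda, \emph{On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. 22 (1982/83).

\end{thebibliography}

\end{document}
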